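\documentclass{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[An elementary proof for Bruhat comparability]{An elementary proof of the comparability bounds for random permutations in the strong Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How likely is it that two independent uniform permutations of $n$ letters are comparable in the strong Bruhat order? Christo and Michelen showed that the answer is $\exp(-\Theta(\log^2 n))$, by an argument involving strong Gaussian approximation, a persistence theorem for Gaussian processes, and chaining. We give a short proof of both bounds that needs none of these tools. The upper bound follows from a deterministic inequality for non-negative arrays and one exponential moment. The lower bound follows from the inequalities of Harris and Doob.
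\end{abstract}

\maketitle

\section{Introduction}

In the \emph{(strong) Bruhat order} on $S_n$, one has $\pi\le\tau$ when $\tau$ can be reached from $\pi$ by transpositions, each of which increases the number of inversions. We use this order only through a standard criterion. Write $M_\pi(i,j)=\one\{\pi(i)=j\}$ for the matrix of $\pi$, and put
\[
Z(a,b)=\sum_{i\le a,\,j\le b}\bigl(M_\pi(i,j)-M_\tau(i,j)\bigr)\,.
\]
Then, by \cite[Thm.~2.1.5]{BB},
\begin{equation}\label{eq:criterion}
\pi\le\tau\iff Z(a,b)\ge0\quad\text{for all }a,b\in[n]\,.
\end{equation}

Hammett and Pittel \cite{HP} began the study of $\P(\pi\le\tau)$ for independent uniform $\pi$ and $\tau$, and placed it between $c(0.708)^n$ and $Cn^{-2}$. Boretsky, Cornejo, Hodges, Horn, Lesnevich and McAllister \cite{BCHHLM} raised the lower bound to $\exp(-n^{1/2+o(1)})$. The order of the exponent was then found by Christo and Michelen \cite{CM}. The purpose of this note is to give a simpler proof of their theorem.

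\begin{theorem}[Christo--Michelen]\label{th:main}
There exist $C,c>0$ such that, for all large $n$, two independent uniform permutations $\pi,\tau\in S_n$ satisfy
\[
\exp(-C\log^2n)\le\P(\pi\le\tau)\le\exp(-c\log^2n)\,.
\]
\end{theorem}

The proof in \cite{CM} views \eqref{eq:criterion} as a persistence event with two time parameters, a discrete relative of the problem for the Brownian sheet studied in \cite{CKS,KP,LS}. Its upper bound uses Rio's strong approximation theorem to pass to a Gaussian process, and then applies a theorem of Li and Shao \cite{LS}. Its lower bound combines a correlation inequality of Johnson, Leader and Long \cite{JLL} with Freedman's inequality, a chaining argument, and a central limit theorem applied to a conditioned hypergeometric variable. The proof below makes no Gaussian approximation. Beyond \eqref{eq:criterion} and basic probability, it uses only Harris's inequality and Doob's $L^2$ inequality. We have not optimized the constants, and we do not address the sharp constant conjectured in \cite{CM}.

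Theorem~\ref{th:main} is the union of Proposition~\ref{pr:UB} in Section~\ref{sec:UB} and Proposition~\ref{pr:LB} in Section~\ref{sec:LB}. We first describe the two arguments and say where their ingredients come from.

\subsection{Proof outline}

We keep the general plan of \cite{CM}: there are $\Theta(\log^2n)$ pairs of geometric scales for $(a,b)$, and each pair should cost a constant factor in probability.

For the upper bound we look only at a corner of the two matrices and replace its entries by independent ones, an idea taken from \cite{CM}. We need only a one-sided comparison with Poisson entries, and this holds for every configuration in a corner of side at most $n^{2/3}$. Cut the corner into $\Theta(\log^2n)$ cells of geometrically growing sides, and let $\xi_{i,j}$ be the normalized sum over a cell. The main observation is that non-negativity of the partial sums forces
\begin{equation}\label{eq:intro-bias}
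\sum_{i,j}|\xi_{i,j}|\le9\sum_{i,j}\xi_{i,j}\,.
\end{equation}
The variables $9\xi_{i,j}-|\xi_{i,j}|$ are independent and have negative mean. A Chernoff bound therefore shows that \eqref{eq:intro-bias} has probability exponentially small in the number of cells. This takes the place of both the strong approximation and the Li--Shao theorem.

For the lower bound we use positive correlation to treat $O(\log^2n)$ boxes one at a time, and in each box we compare the value at a corner with the oscillation. This scheme is also that of \cite{CM}; for the Brownian sheet, a reduction to boxes by Slepian's inequality appears in \cite{KP}. What changes is the estimate for one box. The key fact is that
\[
\frac{Z(a,b)}{(n-a)(n-b)}
\]
is a martingale in each coordinate. In one coordinate this is the familiar martingale of sampling without replacement (see \cite{Serfling}). Applying Doob's inequality twice, as in Cairoli's maximal inequality \cite{Cairoli}, bounds the oscillation with no logarithmic error, and this replaces chaining. We take the boxes small enough that a union bound suffices, so no conditioning is needed. Since $Z$ is an integer, it is enough to show $Z>-1$. This lets one argument cover every box, including those that typically contain no ones, and there is no need to prescribe any entries of the permutations.

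\section{Preliminaries}

Throughout, $n\ge2$ and $\pi,\tau\in S_n$ are independent and uniform. For $0\le a,b\le n$ set
\[
X(a,b)=|\{i\le a:\pi(i)\le b\}|\,,\qquad Y(a,b)=|\{i\le a:\tau(i)\le b\}|\,,
\]
so that $Z=X-Y$. As $Z(a,b)=0$ when $a=n$ or $b=n$, only $a,b\in[n-1]$ matter in \eqref{eq:criterion}. The variable $X(a,b)$ is hypergeometric, with mean $ab/n$ and variance
\begin{equation}\label{eq:variance}
\sigma(a,b)^2=\frac{ab(n-a)(n-b)}{n^2(n-1)}\,.
\end{equation}
Hence $Z(a,b)$ is symmetric and integer-valued, with $\E Z(a,b)^2=2\sigma(a,b)^2$.

We quote two textbook inequalities; see \cite[Thm.~2.15]{BLM} and \cite[Thm.~4.4.4]{Durrett}.

\begin{theorem}[Harris's inequality]\label{th:harris}
Let $\omega$ be a finite vector of independent real random variables. If the indicators of the events $A_1,\dots,A_m$ are coordinatewise non-decreasing functions of $\omega$, then $\P(\bigcap_kA_k)\ge\prod_k\P(A_k)$.
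\end{theorem}

\begin{theorem}[Doob's inequality]\label{th:doob}
If $V_0,\dots,V_m$ is a martingale or a non-negative submartingale, then $\E\max_kV_k^2\le4\,\E V_m^2$.
\end{theorem}

The lower bound also needs a standard estimate on point probabilities. We prove it with de Moivre's telescoping sum for the mean absolute deviation (see \cite{DZ}).

\begin{lemma}\label{lem:atoms}
For $a,b\in[n-1]$ and every integer $k$ we have $\P(Z(a,b)=k)\le1/\sigma(a,b)$.
\end{lemma}

\begin{proof}
Write $X=X(a,b)$, $\mu=ab/n$ and $\sigma=\sigma(a,b)$. By conditioning on $Y(a,b)$, it suffices to bound $f(k)=\P(X=k)=\binom bk\binom{n-b}{a-k}/\binom na$ by $1/\sigma$. Put $\alpha(k)=(a-k)(b-k)$ and $\beta(k)=k(n-a-b+k)$. For all integers $k$,
\[
\beta(k)f(k)=\alpha(k-1)f(k-1)\qquad\text{and}\qquad\alpha(k)-\beta(k)=n(\mu-k)\,.
\]
Telescoping gives
\[
\alpha(k)f(k)=n\sum_{j\le k}(\mu-j)f(j)\le\frac n2\,\E|X-\mu|\le\frac{n\sigma}2\,,
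\]
and so $\beta(k)f(k)\le n\sigma/2$ as well. On the interval $[\max\{0,a+b-n\},\min\{a,b\}]$, which contains $\mu$ and the support of $f$, the function $\alpha$ decreases and $\beta$ increases. Also $\alpha(\mu)=\beta(\mu)=(n-1)\sigma^2\ge n\sigma^2/2$. Thus at each point $k$ of the support, one of $\alpha(k),\beta(k)$ is at least $n\sigma^2/2$, and $f(k)\le1/\sigma$ follows.
\end{proof}

\section{Upper bound}\label{sec:UB}

\begin{proposition}\label{pr:UB}
There is an absolute constant $c>0$ such that $\P(\pi\le\tau)\le\exp(-c\log^2n)$ for all large $n$.
\end{proposition}

The proof has three ingredients. The first compares a corner of $M_\pi$ with a matrix of independent entries.

\begin{lemma}\label{lem:poisson}
Let $n\ge8$ and $1\le N\le n^{2/3}$, and put $p=n/(n-N)^2$. Let $Q$ be an $N\times N$ matrix of independent $\mathrm{Poisson}(p)$ entries. Then every $N\times N$ matrix $M$ satisfies
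\[
\P\bigl((M_\pi(i,j))_{i,j\le N}=M\bigr)\le e^8\,\P(Q=M)\,.
\]
\end{lemma}

The second is the deterministic inequality behind \eqref{eq:intro-bias}.

\begin{lemma}\label{lem:bias}
Let $(u_{i,j})_{0\le i,j\le L}$ be non-negative numbers with $u_{i,j}=0$ when $ij=0$. For $i,j\in[L]$ put
\begin{equation}\label{eq:xi}
\xi_{i,j}=u_{i,j}-\tfrac12u_{i-1,j}-\tfrac12u_{i,j-1}+\tfrac14u_{i-1,j-1}\,.
\end{equation}
Then $\sum_{i,j}|\xi_{i,j}|\le9\sum_{i,j}\xi_{i,j}$.
\end{lemma}

\begin{proof}
Let $U=\sum_{i,j}u_{i,j}$. The triangle inequality gives $\sum|\xi_{i,j}|\le\frac94U$. For $i,j\in[L]$, the coefficient of $u_{i,j}$ in the sum of all the $\xi$'s is $\frac14$, $\frac12$ or $1$, according as none, one or both of $i,j$ equal $L$. So $\sum\xi_{i,j}\ge\frac14U$.
\end{proof}

The third is the exponential moment for a single cell.

\begin{lemma}\label{lem:moment}
Let $\xi=(\eta-\eta')/\sqrt{2\lambda}$, where $\eta,\eta'$ are independent $\mathrm{Poisson}(\lambda)$ variables and $\lambda\ge1$. Then, with $s=10^{-3}$,
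\[
\E\,e^{s(9\xi-|\xi|)}\le e^{-1/3000}\,.
\]
\end{lemma}

Lemmas~\ref{lem:poisson} and~\ref{lem:moment} are short computations, carried out in Sections~\ref{sec:poisson} and~\ref{sec:moment}.

\begin{proof}[Proof of Proposition~\ref{pr:UB}]
Let $q=\lceil\sqrt n\rceil$, $a_0=0$ and $a_i=a_{i-1}+4^iq$. Let $L$ be the largest index with $a_L\le n^{2/3}$. Since $4^i\sqrt n\le a_i\le4^{i+1}\sqrt n$ for $i\ge1$, we have $L=\Theta(\log n)$. Take $N=a_L$, let $Q,Q'$ be independent copies of the matrix in Lemma~\ref{lem:poisson}, and for $0\le i,j\le L$ define
\[
\lambda_{i,j}=4^{i+j}q^2p\,,\qquad
u_{i,j}=\frac1{\sqrt{2\lambda_{i,j}}}\sum_{k\le a_i,\,\ell\le a_j}\bigl(Q(k,\ell)-Q'(k,\ell)\bigr)\,.
\]
Note that $\lambda_{i,j}\ge1$, because $p\ge1/n$. By \eqref{eq:criterion} and Lemma~\ref{lem:poisson}, applied to both $\pi$ and $\tau$,
\begin{equation}\label{eq:to-poisson}
\P(\pi\le\tau)\le e^{16}\,\P(u_{i,j}\ge0\text{ for all }i,j\in[L])\,.
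\end{equation}

Define $\xi_{i,j}$ by \eqref{eq:xi}. Lowering either index by one halves $\sqrt{\lambda_{i,j}}$. So by inclusion--exclusion, $\sqrt{2\lambda_{i,j}}\,\xi_{i,j}$ is the sum of $Q-Q'$ over the cell $(a_{i-1},a_i]\times(a_{j-1},a_j]$. These cells are disjoint, and cell $(i,j)$ has $4^{i+j}q^2$ entries. The $\xi_{i,j}$ are therefore independent, and each has the form in Lemma~\ref{lem:moment} with $\lambda=\lambda_{i,j}$. Lemma~\ref{lem:bias}, Markov's inequality and Lemma~\ref{lem:moment} now give
\[
\P(u_{i,j}\ge0\text{ for all }i,j\in[L])
\le\P\Bigl(\sum_{i,j}\bigl(9\xi_{i,j}-|\xi_{i,j}|\bigr)\ge0\Bigr)
\le\prod_{i,j}\E\,e^{s(9\xi_{i,j}-|\xi_{i,j}|)}\le e^{-L^2/3000}\,.
\]
Together with \eqref{eq:to-poisson}, this proves the proposition.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:poisson}}\label{sec:poisson}

We may assume that $M$ is a $0$--$1$ matrix with at most one $1$ in each row and column, since otherwise the left side is zero. Say that $M$ has $k$ ones. Reveal $\pi(i)$ first for the $N-k$ zero rows $i$ of $M$. Each of these values must exceed $N$, and given that the earlier ones do, this has probability at most $1-N/n$. The values in the other $k$ rows are prescribed, and each is correct with conditional probability at most $1/(n-N)$. Hence the left side is at most
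\[
\Bigl(1-\frac Nn\Bigr)^{N-k}(n-N)^{-k}=\Bigl(1-\frac Nn\Bigr)^Np^k\le e^{-N^2/n}p^k=e^{N^2(p-1/n)}\,\P(Q=M)\,.
\]
Finally $N\le n^{2/3}\le n/2$, so $N^2(p-1/n)\le2N^3/(n-N)^2\le8N^3/n^2\le8$. \qed

\subsection{Proof of Lemma~\ref{lem:moment}}\label{sec:moment}

For $|\theta|\le1$ we have
\[
\log\E\,e^{\theta\xi}=2\lambda\bigl(\cosh(\theta/\sqrt{2\lambda})-1\bigr)\le\theta^2\,.
\]
The same formula shows that $\E\xi^2=1$ and $\E\xi^4=3+1/(2\lambda)\le4$. H\"older's inequality $\E\xi^2\le(\E|\xi|)^{2/3}(\E\xi^4)^{1/3}$ then yields $\E|\xi|\ge1/2$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, it follows that $\E\,e^{-2s|\xi|}\le1-s+2s^2\le e^{-s+2s^2}$. By Cauchy--Schwarz,
\[
\E\,e^{s(9\xi-|\xi|)}\le\bigl(\E\,e^{18s\xi}\cdot\E\,e^{-2s|\xi|}\bigr)^{1/2}\le e^{163s^2-s/2}\le e^{-1/3000}\,.
\]
This is the required bound. \qed

\section{Lower bound}\label{sec:LB}

\begin{proposition}\label{pr:LB}
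There is an absolute constant $C>0$ such that $\P(\pi\le\tau)\ge\exp(-C\log^2n)$ for all $n\ge2$.
\end{proposition}

For $B\subset[n-1]^2$, let $\cE(B)$ be the event that $Z(a,b)\ge0$ for all $(a,b)\in B$. These events are positively correlated.

\begin{lemma}\label{lem:correlation}
For any $B_1,\dots,B_m\subset[n-1]^2$ we have $\P\bigl(\bigcap_k\cE(B_k)\bigr)\ge\prod_k\P(\cE(B_k))$.
\end{lemma}

To choose the boxes, set
\[
t(a)=\frac a{n-a}\,,\qquad\delta=2^{-14}\,,
\]
and call an interval of integers $[x,x']\subset[n-1]$ \emph{short} if $t(x')\le(1+\delta)t(x)$.

\begin{lemma}\label{lem:box}
If $I$ and $J$ are short intervals, then $\P(\cE(I\times J))\ge1/8$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:LB}]
On $[n-1]$ the function $t$ is increasing, with values in $[1/n,n]$. Grouping the integers $a\in[n-1]$ by the value of $\lfloor\log_{1+\delta}t(a)\rfloor$ therefore partitions $[n-1]$ into short intervals $I_1,\dots,I_m$ with $m=O(\log n)$. By \eqref{eq:criterion} and the two lemmas,
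\[
\P(\pi\le\tau)\ge\prod_{i,j\le m}\P(\cE(I_i\times I_j))\ge8^{-m^2}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:correlation}}

The lemma is a consequence of the inequality of Johnson, Leader and Long \cite{JLL}. Their idea of passing to the Lehmer code gives a quick direct proof, which we include.

Let $r_a$ be the rank of $\pi(a)$ among $\pi(a),\dots,\pi(n)$, where the smallest has rank $1$. The map $\pi\mapsto r=(r_1,\dots,r_n)$ is a bijection from $S_n$ to $[n]\times[n-1]\times\dots\times[1]$, so the $r_a$ are independent. Exactly $b-X(a-1,b)$ of the values $\pi(a),\dots,\pi(n)$ are at most $b$. Therefore
\[
X(a,b)=X(a-1,b)+\one\{X(a-1,b)+r_a\le b\}\,,\qquad X(0,b)=0\,.
\]
On the integers, $k+\one\{k+\ell\le b\}$ is non-decreasing in $k$ and non-increasing in $\ell$. By induction on $a$, each $X(a,b)$ is a non-increasing function of $r$. Likewise each $Y(a,b)$ is a non-increasing function of the code $r'$ of $\tau$. So every $Z(a,b)$, and hence the indicator of every $\cE(B)$, is a non-decreasing function of $\omega=(-r,r')$. Now apply Theorem~\ref{th:harris}. \qed

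\subsection{Proof of Lemma~\ref{lem:box}}

Write $I=[x,x']$, $J=[y,y']$ and $\sigma=\sigma(x,y)>0$. For $(a,b)\in I\times J$ define
\[
W(a,b)=\frac{(n-x)(n-y)}{(n-a)(n-b)}\,Z(a,b)\,,\qquad D(a,b)=W(a,b)-W(x,y)\,.
\]
Note that $W(x,y)=Z(x,y)$. We first show that $W$ varies little over the box.

\begin{lemma}\label{lem:oscillation}
We have $\E\max_{I\times J}D^2\le\sigma^2/128$.
\end{lemma}

\begin{proof}
Let $\cF_a$ be the $\sigma$-field generated by the first $a$ rows of $M_\pi$ and $M_\tau$, and $\cG_b$ the one generated by their first $b$ columns. Given $\cF_a$, the event $\pi(a+1)\le b$ has probability $(b-X(a,b))/(n-a)$, and similarly for $\tau$. Subtracting, we get
\[
\E[Z(a+1,b)\mid\cF_a]=\frac{n-a-1}{n-a}\,Z(a,b)\,.
\]
Thus for each $b\in J$, the sequence $(W(a,b))_{a\in I}$ is an $(\cF_a)$-martingale. Exchanging rows and columns, for each $a\in I$ the sequence $(W(a,b))_{b\in J}$ is a $(\cG_b)$-martingale. Both statements also hold for $D$, because $W(x,y)$ is measurable with respect to $\cF_x$ and with respect to $\cG_y$.

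A maximum of submartingales in a common filtration is a submartingale, so $(\max_{b\in J}|D(a,b)|)_{a\in I}$ is one. Applying Theorem~\ref{th:doob} first in $a$ and then in $b$ gives
\begin{equation}\label{eq:doob-twice}
\E\max_{I\times J}D^2\le4\,\E\max_{b\in J}D(x',b)^2\le16\,\E D(x',y')^2\,.
\end{equation}
Conditioning on $\cF_x$ and then on $\cG_y$ shows that
\[
\E[W(x',y')W(x,y)]=\E[W(x,y')W(x,y)]=\E W(x,y)^2\,.
\]
Hence, by \eqref{eq:variance} and the shortness of $I$ and $J$,
\[
\E D(x',y')^2=\E W(x',y')^2-\E W(x,y)^2=2\sigma^2\left(\frac{t(x')t(y')}{t(x)t(y)}-1\right)\le6\delta\sigma^2\,.
\]
Insert this in \eqref{eq:doob-twice} and note that $96\delta\le1/128$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $h=\lceil\sigma/4\rceil\ge1$. By symmetry, $\P(Z(x,y)\ge0)\ge1/2$. Discarding the $h-1$ non-negative integers below $h-1$ and using Lemma~\ref{lem:atoms}, we obtain
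\[
\P(Z(x,y)\ge h-1)\ge\frac12-\frac{h-1}\sigma\ge\frac14\,.
\]
By Lemma~\ref{lem:oscillation} and Markov's inequality,
\[
\P\Bigl(\max_{I\times J}|D|\ge h\Bigr)\le\frac{\sigma^2}{128h^2}\le\frac18\,.
\]
So with probability at least $1/8$ we have both $Z(x,y)\ge h-1$ and $\max_{I\times J}|D|<h$. On this event $W=Z(x,y)+D>-1$ throughout $I\times J$. If $Z(a,b)$ were negative at some point of the box, it would be at most $-1$. The factor multiplying $Z(a,b)$ in the definition of $W$ is at least $1$, so we would have $W(a,b)\le-1$, a contradiction. Thus $\cE(I\times J)$ holds on this event.
\end{proof}

\end{document}
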